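\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{rem}[lemma]{Remark}

\newcommand\matZ{{\mathbb{Z}}}
\newcommand\matP{{\mathbb{P}}}
\newcommand\calF{{\mathcal F}}
\newcommand\calS{{\mathcal S}}
\newcommand\calT{{\mathcal T}}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}

\begin{document}

\title{The optimal constant in\\ Kneser--Haken finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that a closed orientable $3$-manifold triangulated by $t$
tetrahedra contains at most $t-1$ disjoint and pairwise non-parallel essential
surfaces, and we construct triangulations with arbitrarily large $t$ for which
there are $t-6$ of them. So the best linear constant in the Kneser--Haken
finiteness theorem is $1$. For irreducible manifolds we then show that the
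triangulation can be replaced by a presentation of the fundamental group: the
number of surfaces is smaller than Delzant's $T$-invariant, and this bound is
within a factor $2$ of the best possible one.
\end{abstract}

\section*{Introduction}

Arguments that proceed by repeatedly cutting a $3$-manifold, such as the
construction of its prime and torus decompositions, rest on two facts:
\begin{itemize}
\item[(1)] Essential surfaces can be replaced by normal ones;
\item[(2)] A triangulation has room for only boundedly many disjoint normal
surfaces that are not parallel to each other.
\end{itemize}
Together they show that the largest number $h(M)$ of disjoint, pairwise
non-parallel essential surfaces in a closed manifold $M$ is at most a constant
times the number $t$ of tetrahedra in a triangulation of $M$. This is due to
Kneser~\cite{Kn} for spheres and to Haken~\cite{Ha} in general, and the constant
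has since been lowered:
\begin{itemize}
\item Bachman~\cite{Ba} obtained $2$, by refining the classical count of the
non-product regions into which the surfaces cut the tetrahedra;
\item Tillmann~\cite{Ti} used instead the dimension of the space of normal
coordinates, and to our knowledge his value $3/2$ is the best one in print.
\end{itemize}
This paper determines the optimal constant for closed orientable manifolds.

Like Tillmann, we count surfaces by linear algebra, using the quadrilateral
coordinates of Tollefson~\cite{To}. Every surface then accounts for one
tetrahedron containing a quadrilateral, and the other tetrahedra account for the
complexity, in the sense of Matveev~\cite{Ma}, of what remains after cutting.
This suffices when $M$ is irreducible. When it is not, fact~(1) is too weak,
because normalizing a system of spheres can reduce the number of its members, and
we must produce the missing normal spheres by hand.

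We will establish the following:
\begin{itemize}
\item Every closed orientable $M$ triangulated by $t$ tetrahedra satisfies
$h(M)\leqslant t-1$ (Theorem~\ref{main:thm});
\item For every $n\geqslant3$ there is such an $M$ with $t=3n$ and
$h(M)\geqslant t-6$ (Theorem~\ref{sharp:thm});
\item If $M$ is irreducible and $h(M)>0$, then $h(M)<T(\pi_1M)$, where $T$ is
Delzant's invariant~\cite{De} (Theorem~\ref{group:thm}). The proof uses the tracks
of Dunwoody~\cite{Du}.
\end{itemize}
The surfaces in our extremal examples are spheres. We do not determine the best
constant within the smaller class of irreducible manifolds.

\section{Normal families and complexity}

In this section we fix our terminology, recall the standard facts we need, and
prove the inequality on which the next two sections depend.

\paragraph{Systems}
Throughout, $M$ is a closed connected orientable $3$-manifold. A
\term{triangulation} realizes $M$ as a finite set of tetrahedra with faces glued
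in pairs; self-adjacencies are allowed. A closed connected orientable surface in
$M$ is \term{essential} if it is a sphere that bounds no ball, or if it has
positive genus and is incompressible. A \term{system} is a set of disjoint
essential surfaces no two of which cobound a product, and $h(M)$ is the largest
size of a system.

\paragraph{Pieces, sides, and segments}
Fix a triangulation with $t$ tetrahedra. A \term{normal family} is a set $\calF$
of disjoint connected orientable normal surfaces, no two normally isotopic, that
includes all the vertex links. We write $\|\calF\|$ for the number of members
that are not vertex links. Cut $M$ along $\calF$ and discard the balls around the
vertices. We call the resulting components \term{pieces}, and we call the
boundary components of a piece its \term{sides}.

The pieces meet the edges in \term{segments}, the triangular faces in rectangles
and hexagons, and the tetrahedra in cells of three kinds:
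\begin{itemize}
\item \term{Blocks}, lying between two parallel normal discs;
\item \term{Prisms}, lying between a quadrilateral and two triangles;
\item \term{Cores}, lying between four triangles.
\end{itemize}
A tetrahedron contains one core if it contains no quadrilateral, and no core
otherwise. Any two normal discs on the boundary of one cell are joined by a
segment. Hence for each piece $W$ the graph $\Gamma(W)$, having the sides as
vertices and the segments as edges, is connected.

The \term{push-off} of a side is a normal copy of it lying just inside $W$. It
meets exactly the segments with an end on that side. Two disjoint and normally
isotopic connected orientable surfaces cobound a union of blocks. So a connected
orientable normal surface in $W$ either is a push-off or can be added to $\calF$.

We use Haken's normalization in the following form, for which
see~\cite[Section~3]{JR}. It holds because the usual moves can be performed
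within the cells, and none of them adds a point of intersection with an edge.

\begin{lemma}\label{normalize:lem}
A closed surface $Q$ in a piece $W$ can be turned into a normal surface in $W$,
possibly empty, by isotopies, surgeries along discs, and removals of components
contained in the interior of a cell. All these operations take place in $W$ and
avoid the segments that $Q$ does not meet.
\end{lemma}

\paragraph{Counting quadrilaterals}
The next observation replaces the classical count of regions.

\begin{lemma}\label{indep:lem}
At least $\|\calF\|$ tetrahedra contain a quadrilateral of $\calF$.
\end{lemma}

\begin{proof}
Suppose that exactly $m$ tetrahedra do. In each of them only one type of
quadrilateral occurs, so each $F\in\calF$ has a vector $q(F)\in\matZ^m$ of
quadrilateral coordinates. We show that these vectors, for $F$ not a vertex link,
are linearly independent.

A non-trivial relation can be written as
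$$\sum_i a_i\,q(F_i)=\sum_j b_j\,q(F'_j),$$
with positive integer coefficients and with the $F_i$ and $F'_j$ all distinct.
These surfaces are two-sided and disjoint. So the union $A$ of $a_i$ parallel
copies of each $F_i$ is a normal surface, and so is the union $B$ of $b_j$
parallel copies of each $F'_j$.

The difference of the normal coordinates of $A$ and $B$ solves the matching
equations and involves no quadrilaterals. It is therefore constant on the
triangles around each vertex. After adding suitable vertex links, $A$ and $B$
thus have equal coordinates, and so they are normally isotopic. Comparing the
components that are not vertex links gives a contradiction.
\end{proof}

\paragraph{Complexity}
The complexity $c(W)$ of a compact $3$-manifold is the least number of vertices
of an almost simple spine of $W$. We need these facts from~\cite[Chapter~2]{Ma}:
\begin{itemize}
\item Complexity is additive under connected sum, is unchanged by removing balls,
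and vanishes on $S^3$ and $S^2\times S^1$;
\item If $M$ is irreducible and is not $S^3$, $\matP^3$ or $L(3,1)$, then it has
a one-vertex triangulation with $c(M)$ tetrahedra;
\item If $M$ is irreducible with $c(M)\leqslant1$, or if $M$ has a triangulation
with one tetrahedron, then $\pi_1M$ is finite.
\end{itemize}

\begin{prop}\label{basic:prop}
For every normal family $\calF$ one has
$$\|\calF\|+\sum_W c(W)\leqslant t,$$
where $W$ ranges over the pieces.
\end{prop}

\begin{proof}
We cut the dual spine along $\calF$, as in~\cite[Section~4.2]{Ma}. Explicitly,
take a middle disc in each block, the product of a tripod and an interval in each
prism, and a cone over the complete graph with $4$ vertices in each core. These
fit together to give spines of the pieces, with one vertex per core. By
Lemma~\ref{indep:lem} there are at most $t-\|\calF\|$ cores.
\end{proof}

In particular $c(M)\leqslant t$, as one sees by taking only the vertex links.

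\section{Irreducible manifolds}

For irreducible $M$, normalization and Proposition~\ref{basic:prop} immediately
give $h(M)\leqslant c(M)$. To deal with connected sums we must gain one more unit.

\begin{prop}\label{irred:prop}
If $M$ is irreducible and $h(M)>0$, then $h(M)+1\leqslant c(M)$.
\end{prop}

\begin{proof}
The group $\pi_1M$ is infinite, so $c(M)\geqslant2$ and $M$ has a one-vertex
triangulation with $c(M)$ tetrahedra. Let $\calS$ be a system with $h(M)$
members. Since $M$ is irreducible, $\calS$ can be isotoped to be normal. Together
with the vertex link $L$ it then forms a normal family.

Let $W$ be the piece having $L$ as a side, and let $W^+$ be its union with the
ball bounded by $L$. Since $\Gamma(W)$ is connected, some segment $e$ joins $L$
to another side $A$. The frontier $Q$ of a regular neighbourhood of
$L\cup e\cup A$ in $W$ misses $e$ and is parallel to $A$ in $W^+$.

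Apply Lemma~\ref{normalize:lem} to $Q$. As $Q$ is incompressible, each surgery
splits off a sphere, which bounds a ball in $M$. This ball contains no
incompressible surface, so it misses $\calS$, and hence also $L\cup e$. The
surgery can therefore be replaced by an isotopy in $W\setminus e$. We end with a
normal surface $Q'\subset W\setminus e$ isotopic to $Q$ in $W$.

If $Q'$ is not a push-off, we add it to the family and conclude by
Proposition~\ref{basic:prop}. Otherwise $Q'$ is the push-off of a side $A'$, and
$A'\neq A$ because $Q'$ misses $e$. Then $W^+$ is a product with boundary
$A\cup A'$. No two members of $\calS$ are parallel, so $A$ and $A'$ are the two
sides of one member, and this is the only member. Hence
$h(M)+1=2\leqslant c(M)$.
\end{proof}

\section{Reducible manifolds}

In this section $M$ is reducible and different from $S^2\times S^1$. We write it
as the connected sum of $g$ copies of $S^2\times S^1$ and of irreducible
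manifolds $M_1,\ldots,M_k$ other than $S^3$. We will bound $h(M)$ from above and
$t$ from below in terms of this decomposition.

\paragraph{The size of a system}
For irreducible $N$ set $h^+(N)=h(N)+1$ if $h(N)>0$, and $h^+(N)=0$ otherwise.

\begin{prop}\label{upper:prop}
One has $h(M)\leqslant 3g+2k-3+\sum_i h^+(M_i)$.
\end{prop}

\begin{proof}
Let $\calS$ be a system. Cut $M$ along the spheres of $\calS$ and cap off with
balls. The other members of $\calS$ remain incompressible. If some resulting
component is reducible, an innermost disc argument gives an essential sphere in
it missing those members and the caps, and we add this sphere to $\calS$. After
finitely many steps all the components are irreducible. They are then
$M_1,\ldots,M_k$ and some number $u$ of copies of $S^3$.

Let $s$ be the number of spheres in $\calS$ and let $a_i\geqslant1$ be the number
of caps in $M_i$. Each copy of $S^3$ has at least three caps, because $\calS$ is
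a system and $M\neq S^2\times S^1$. So $2s\geqslant 3u+\sum_i a_i$. The graph dual
to the spheres has first Betti number $g=s-u-k+1$. Eliminating $u$ we get
$$s\leqslant 3g+3k-3-\sum_i a_i.$$

The members of positive genus lie in the $M_i$'s. If two of them are parallel in
$M_i$, any member lying between them is parallel to both~\cite{Wa}, and each
product region between consecutive ones contains a cap. So $M_i$ contains at most
$h(M_i)+a_i$ members, and it contains none if $h(M_i)=0$. In both cases this
number is at most $h^+(M_i)+a_i-1$. Adding up gives the statement.
\end{proof}

\paragraph{Maximal families of normal spheres}
Fix a triangulation of $M$, and let $\calF$ be a maximal normal family consisting
of spheres. One exists by Lemma~\ref{indep:lem}. Every normal sphere in a piece
is then a push-off. For a piece $W$, let $\widehat W$ be obtained by capping off
the sides with balls.

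\begin{lemma}\label{one:side:lem}
Each $\widehat W$ is irreducible. If $\widehat W\neq S^3$, then $W$ has only one
side.
\end{lemma}

\begin{proof}
If a sphere in a $3$-manifold bounds no ball, then neither does one of the two
spheres obtained from it by a surgery. So Lemma~\ref{normalize:lem} would turn an
essential sphere of $\widehat W$ into a normal essential one, which cannot be a
push-off. This proves the first assertion.

Suppose that $\widehat W\neq S^3$ and that $W$ has several sides. Some segment
$e$ then joins two different sides $A$ and $B$. Let $Z$ be the union of $e$ and
the caps of $A$ and $B$. The boundary of a regular neighbourhood of $Z$ bounds no
ball in $\widehat W\setminus Z$. Normalizing it, we find a normal sphere in
$W\setminus e$ with the same property. This sphere misses $e$, so it is the
push-off of a side other than $A$ and $B$. But such a push-off does bound a ball
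in $\widehat W\setminus Z$, a contradiction.
\end{proof}

\begin{lemma}\label{three:sides:lem}
If $\widehat W=S^3$, then $W$ has at most three sides.
\end{lemma}

\begin{proof}
Suppose that $W$ has at least four sides. We first determine $\Gamma(W)$, and
then we construct a normal sphere that is not a push-off.

\medskip\noindent\textsc{Claim:} \emph{There is a side $A$ such that every
segment has an end on $A$.}

Let a segment $e$ join different sides $B$ and $B'$, and let $Q$ be the frontier
of a regular neighbourhood of $B\cup e\cup B'$. Lemma~\ref{normalize:lem} turns
$Q$ into a union $Q'$ of push-offs of sides other than $B$ and $B'$. In
$H_2(W;\matZ/2)$ these other sides are linearly independent, and $[Q']=[Q]$ is
their sum. So each of them contributes to $Q'$.

A segment with no end on $B\cup B'$ would therefore meet $Q'$ without meeting
$Q$, which is impossible. Hence every edge of $\Gamma(W)$, loops included, meets
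every edge that is not a loop. A connected graph with this property and at least
four vertices is a star, possibly with multiple edges and with loops at its
centre. The claim follows.

\medskip

Pick a side $C\neq A$. Every segment with an end on $C$ has its other end on $A$.
The sphere $C$ is tiled by normal discs. Call a normal arc of this tiling
\term{singular} if it lies on a hexagon of $W$. A disc of the tiling has $0$, $2$
or $3$ singular arcs, according as it lies on a block, a prism or a core.

Let $\Delta\subset C$ be the union of the edges of the dual tiling that cross
singular arcs. It is non-empty, for otherwise $W$ would consist of blocks and
would have at most two sides. It has no vertices of valence one. So an innermost
simple closed curve in $\Delta$ bounds an open disc $R$ disjoint from $\Delta$.
No edge of $\Delta$ has $R$ on both sides.

Let $R_0$ be the union of the closed cells of the tiling that are contained in
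$R$. It is a deformation retract of $R$. The segments, rectangles and blocks
ending on $R_0$ form a product $R_0\times[0,1]$ that joins $C$ to $A$. Let $Q$ be
the frontier in $W$ of a regular neighbourhood of
$$A\cup C\cup\bigl(R_0\times[0,1]\bigr).$$
Since $R_0$ is contractible, $Q$ is the sphere obtained by joining $A$ and $C$
with a tube. We check cell by cell that it is normal:
\begin{itemize}
\item In a cell that misses $R_0\times[0,1]$, it consists of copies of the discs
of $A$ and $C$ that bound the cell;
\item A block that meets $R_0\times[0,1]$ is contained in it, and so misses $Q$;
\item A prism that meets $R_0\times[0,1]$ has one disc on $C$ and two on $A$. The
graph $\Delta$ cuts the first disc in two halves, only one of which lies in $R$.
So this disc is joined to exactly one of the others, and $Q$ consists of two
copies of the remaining one;
\item A core that meets $R_0\times[0,1]$ has one disc on $C$ and three on $A$.
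The three corners of the first disc are pairwise separated by edges of $\Delta$,
so exactly one lies in $R$. Then $Q$ consists of a quadrilateral and two
triangles.
\end{itemize}
Now $Q$ separates $A$ and $C$ from at least two other sides. So it is not a
push-off, contrary to the maximality of $\calF$.
\end{proof}

\begin{prop}\label{lower:prop}
Every triangulation of $M$ has at least $3g+2k-2+\sum_i c(M_i)$ tetrahedra.
\end{prop}

\begin{proof}
Let the triangulation have $v\geqslant1$ vertices. Consider the graph dual to
$\calF$, whose nodes are the pieces and the $v$ balls around the vertices. By
Lemma~\ref{one:side:lem} and the uniqueness of the prime decomposition, its first
Betti number is $g$, and the $\widehat W$'s other than $S^3$ are
$M_1,\ldots,M_k$.

The corresponding $k$ nodes and the $v$ balls have valence $1$. By
Lemma~\ref{three:sides:lem}, all other nodes have valence at most $3$. A
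connected graph with first Betti number $g$ has $3g-3+\sum_x(3-\deg x)$ edges, so
$$\|\calF\|+v\geqslant 3g-3+2(k+v).$$
Hence $\|\calF\|\geqslant 3g+2k-2$. Since $\sum_Wc(W)=\sum_ic(M_i)$,
Proposition~\ref{basic:prop} gives the statement.
\end{proof}

\paragraph{Conclusion}
We now drop the assumptions made on $M$ at the beginning of this section.

\begin{thm}\label{main:thm}
If a closed connected orientable $3$-manifold $M$ is triangulated by $t$
tetrahedra, then $h(M)\leqslant t-1$.
\end{thm}

\begin{proof}
For irreducible $M$ this is obvious if $h(M)=0$, and otherwise it follows from
Proposition~\ref{irred:prop}. For $S^2\times S^1$ one has $h=1$ and
$t\geqslant2$. In the remaining cases $h^+(M_i)\leqslant c(M_i)$ by
Proposition~\ref{irred:prop}, and we combine Propositions~\ref{upper:prop}
and~\ref{lower:prop}.
\end{proof}

\section{Sharpness}

We show here that Theorem~\ref{main:thm} can be improved by at most an additive
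constant. The construction uses tetrahedra folded along an edge, which also
appear in the work on reducible manifolds of Jaco--Rubinstein~\cite{JR} and
Barchechat~\cite{Bar}.

\begin{thm}\label{sharp:thm}
For every $n\geqslant3$ there is a closed orientable $3$-manifold $M$
triangulated by $3n$ tetrahedra with $h(M)\geqslant 3n-6$.
\end{thm}

\begin{proof}
Take tetrahedra $Q_i,A_i,B_i$ for $i\in\matZ/n$, each with vertices $0,1,2,3$.
Glue their faces by order-preserving maps as follows:
$$\begin{array}{lll}
A_i(012)=A_i(013), & Q_i(123)=A_i(023), & A_i(123)=Q_{i+1}(023),\\[2pt]
B_i(023)=B_i(123), & Q_i(013)=B_i(012), & B_i(013)=Q_{i+1}(012).
\end{array}$$
Call the result $M$. Each gluing matches a face omitting an even vertex with one
omitting an odd vertex, so $M$ is oriented. No edge is glued to itself in
reverse, because the gluings preserve order.

There are two vertices in $M$: one comes from all the vertices $0$ and $1$, the
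other from all the vertices $2$ and $3$. The edges are the following:
\begin{itemize}
\item An edge $\alpha$, formed by all the $Q_i(23)$ and $A_i(23)$;
\item An edge $\beta$, formed by all the $Q_i(01)$ and $B_i(01)$;
\item The $2n$ edges $a_i=A_i(01)$ and $b_i=B_i(23)$;
\item For each $i$ an edge $e_i$, formed by the edges $02,03,12,13$ of $Q_i$,
the edges $02,03$ of $A_i$, the edges $12,13$ of $A_{i-1}$, the edges $02,12$ of
$B_i$, and the edges $03,13$ of $B_{i-1}$.
\end{itemize}
So $\chi(M)=2-(3n+2)+6n-3n=0$. On the other hand $\chi(M)$ is the sum of the
genera of the vertex links. Hence the links are spheres and $M$ is a manifold.

The faces give the relations
$$e_i\alpha=e_i,\qquad \beta e_i=e_i,\qquad a_ie_{i+1}=e_i,\qquad e_ib_i=e_{i+1}$$
among edge paths. They kill $\alpha$ and $\beta$ and eliminate $a_i$ and $b_i$.
So $\pi_1M$ is the fundamental group of the graph with two vertices and edges
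$e_1,\ldots,e_n$, which is free of rank $n-1$.

By prime decomposition and the Poincar\'e conjecture, $M$ is the connected sum of
$n-1$ copies of $S^2\times S^1$. It therefore contains a system of spheres dual
to a trivalent graph of rank $n-1$, and this system has $3n-6$ members.
\end{proof}

\section{Incompressible surfaces \emph{vs.} presentations}

In this section $M$ is irreducible, and we bound $h(M)$ in terms of $\pi_1M$
alone. Recall that Delzant's invariant $T(G)$ is the minimum of
$\sum_r\max\{|r|-2,0\}$ over the finite presentations of $G$, the sum being taken
over the relators.

\paragraph{Tracks}
Let $K$ be the $2$-complex of a presentation with $p$ generators in which all
relators have length $3$. A \term{pattern} in $K$ meets each edge in finitely
many interior points, and each triangle in disjoint arcs joining different sides.
A \term{track} is a connected pattern. We use two facts from~\cite{Du}. A pattern
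is determined, up to normal isotopy, by its numbers of intersections with the $p$
edges. A track in the universal cover $\widetilde K$ separates it into two
components.

\begin{lemma}\label{tracks:lem}
At most $p$ two-sided tracks in $K$ can be disjoint and pairwise non-parallel.
\end{lemma}

\begin{proof}
As in Lemma~\ref{indep:lem}, a linear relation among their vectors of
intersection numbers would give two normally isotopic unions of parallel copies
having different components. So these vectors are independent in $\matZ^p$.
\end{proof}

\paragraph{From surfaces to tracks}
A splitting of a group can in general be resolved by fewer tracks than it has
edges. The next proof shows that this does not happen for the splitting defined
by a system.

\begin{thm}\label{group:thm}
If $M$ is irreducible and $h(M)>0$, then $h(M)<T(\pi_1M)$.
\end{thm}

\begin{proof}
Note that $M$ is aspherical, so $G=\pi_1M$ is torsion-free. Take a presentation
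realizing $T(G)$, cut the long relators into triangles, and repeatedly eliminate
generators using the relators of length $1$ or $2$. We get a complex $K$ as
above, with $p$ edges and $m\leqslant T(G)$ triangles. Since
$b_2(K)\geqslant b_2(M)=b_1(M)=b_1(K)$, we have $p\leqslant m$. So it suffices to
show that $h(M)+1\leqslant p$.

Let $S_1,\ldots,S_h$ be a system with $h=h(M)$. Let $\calT$ be the tree dual to
its preimage in $\widetilde M$. This tree has no leaves, because the inclusion of
a connected boundary of positive genus into a compact orientable $3$-manifold
never induces an isomorphism on $\pi_1$.

Map the vertices of $\widetilde K$ equivariantly to vertices of $\calT$, and its
edges to geodesics. For an edge $\varepsilon$ of $\calT$, mark the preimages of
its midpoint and join them by arcs across the triangles. Doing this equivariantly
gives disjoint co-oriented patterns $P_\varepsilon$. The stabilizer
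$H_\varepsilon$ of $\varepsilon$ is a conjugate of some $\pi_1S_i$, and it acts
cocompactly on $P_\varepsilon$.

\medskip\noindent\textsc{Claim:} \emph{Some track of $P_\varepsilon$ has a
stabilizer of finite index in $H_\varepsilon$.}

Suppose not. Then the stabilizer $H$ of any track $\tau\subset P_\varepsilon$ is
free, so
$$H^1_c(\widetilde M/H;\matZ/2)\cong H_2(H;\matZ/2)=0.$$
Therefore $\widetilde M/H$ has one end, and so does $\widetilde K/H$. The compact
track $\tau/H$ separates $\widetilde K/H$, so one of the two components of
$\widetilde K\setminus\tau$ lies within bounded distance of $\tau$. There are
finitely many orbits of tracks, so one bound $D$ works for all $\tau$.

Both components of $\calT\setminus\varepsilon$ are unbounded. We can thus find
vertices $x$ and $y$ of $\widetilde K$, farther than $D$ from $P_\varepsilon$,
whose images are separated by $\varepsilon$. An edge path from $x$ to $y$ crosses
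$P_\varepsilon$ an odd number of times. But $x$ and $y$ lie on the same side of
each track, so the path crosses each track an even number of times. This proves
the claim.

\medskip

For each $i$ choose such a track over an edge dual to $S_i$, and let $\tau_i$ be
its image in $K$. The $\tau_i$ are disjoint and two-sided.

Suppose that $\tau_i$ and $\tau_j$ are parallel, with $i\neq j$. Then one closed
surface group $H$ fixes two edges of $\calT$ lying in different orbits. So it
fixes two consecutive edges lying in different orbits, and it has finite index in
their stabilizers. Their common vertex corresponds to a component $W$ of $M$ cut
along the system. The cover of $W$ with group $H$ has two compact boundary
components, both of which carry its fundamental group. They are homologous, so
the cover is compact.

Hence $H$ has finite index in $\pi_1W$, and $W$ is an interval
bundle~\cite[Chapter~10]{He}. Its boundary lies on two different members of the
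system, so it is a product and these members are parallel. This is a
contradiction.

Finally, let $\tau_0$ be a component of a small link of the vertex of $K$. Its
lifts have trivial stabilizer, so it is parallel to no $\tau_i$. Applying
Lemma~\ref{tracks:lem} to $\tau_0,\ldots,\tau_h$ gives $h+1\leqslant p$.
\end{proof}

We end by measuring how far Theorem~\ref{group:thm} can be from optimal.

\begin{rem}
\emph{For $k\geqslant5$ consider the Seifert manifold $N_k$ over $S^2$ with $k$
singular fibres of multiplicity $2$ and with fundamental group
$$\langle q_1,\ldots,q_k,z\mid q_1^2z,\ \ldots,\ q_k^2z,\ q_1\cdots q_k\rangle.$$
Here the centrality of $z$ follows from the relators shown, so
$T(\pi_1N_k)\leqslant 2k-2$. The vertical tori over $k-3$ nested curves,
enclosing $2,\ldots,k-2$ cone points, form a system. Hence
$h(N_k)\geqslant\frac12T(\pi_1N_k)-2$, and the best constant in
Theorem~\ref{group:thm} lies between $1/2$ and $1$. We do not know its value.}
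\end{rem}

\end{document}
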